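\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand*{\C}{\mathbb{C}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\D}{\mathcal{D}}
\newcommand*{\E}{\mathcal{E}}
\newcommand*{\hot}{\mathbin{\hat{\otimes}}}
\newcommand*{\id}{\mathrm{id}}
\newcommand*{\defeq}{\mathrel{:=}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Smooth representations from essential modules]{A direct passage from
  essential modules to smooth group representations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give a short, self-contained proof of Meyer's theorem that the
  smooth representations of a locally compact group on bornological
  vector spaces are the essential modules over its algebra of test
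  functions.  The orbit of a vector is obtained as the density of a
  vector-valued distribution.  The uniqueness of such densities takes
  the place of approximate identities, balanced tensor products and the
  exactness properties of nuclear spaces.
\end{abstract}

\subjclass[2020]{22D12, 46A17}
\keywords{smooth representation, essential module, bornology,
  convolution algebra}

\maketitle

\section{Introduction}

A smooth representation of a totally disconnected group is the same
thing as a non-degenerate module over its Hecke algebra (see, for
instance, \cite{Renard}).  Ralf Meyer (\cite{Meyer}) extended this
classical fact to every locally compact group~$G$ by working with
complete convex bornological vector spaces.  The Hecke algebra becomes
the convolution algebra $\D(G)$ of test functions of Fran\c{c}ois Bruhat
(\cite{Bruhat}).  A representation~$\pi$ on~$V$ is \emph{smooth} if
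taking orbits is a bounded map from~$V$ to the space $\E(G,V)$ of smooth
functions.  A module~$V$ is \emph{essential} if every bounded subset
of~$V$ lifts to a bounded set under the action map
$m\colon\D(G)\hot V\to V$.

\begin{theorem}[{\cite[Theorem 1.1]{Meyer}}]\label{the:main}
  For any locally compact group~$G$, the integrated form
  \begin{equation}\label{eq:int}
    a\cdot v\defeq\int_G a(g)\,\pi_g v\,dg,
    \qquad a\in\D(G),\ v\in V,
  \end{equation}
  defines an isomorphism from the category of smooth representations
  of~$G$ on bornological vector spaces onto the category of essential
  bornological left $\D(G)$-modules.
\end{theorem}

The hard part is to produce a smooth representation from an essential
module.  Meyer does this in three stages.  He constructs approximate
identities in $\D(G)$, using a comparison theorem for topological and
bornological convergence.  He combines them with Grothendieck's
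description of projective tensor products to prove
$V\cong\D(G)\hot_{\D(G)}V$, so that $V$ is a quotient of a regular
representation.  Finally, smoothness passes to quotients because the
functor $\E(G,-)$ is exact, which he deduces from nuclearity
(\cite[Propositions 2.11, 4.3 and 4.6, Lemmas 3.5 and 4.4]{Meyer}).

We replace all three stages by one observation.  Let $\lambda$ denote
left translation.  For $F\in\D(G)\hot V$, the smooth function
$g\mapsto m(\lambda_gF)$ is a density for the $V$-valued distribution
$a\mapsto a\cdot m(F)$.  A distribution has at most one continuous
density, so this function depends only on the vector $m(F)$.  We declare
it to be the orbit of $m(F)$.  The resulting representation is then
smooth by construction, and it has the correct integrated form.

Besides this argument, the proof needs three elementary lemmas.  They
use a bump function, Fourier series and Taylor's formula, respectively,
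and we prove them in full.  The structure theory of locally compact
groups enters only through the definition of $\D(G)$.  We also recover
the supplements to the theorem in~\cite{Meyer}: the map~$m$ has a
bounded linear section, a continuous representation with essential
integrated form is smooth, and $V$ is essential if and only if
$\D(G)\hot_{\D(G)}V\cong V$.

We know of no proof of Theorem~\ref{the:main} in this generality other
than Meyer's.  For Lie groups, Gal Dor (\cite{Dor}) removes the
completion from the tensor product by means of a version of the
Dixmier--Malliavin Theorem.  David Aretz and Christian Blohmann
(\cite{Aretz-Blohmann}) prove that convolution algebras~$A$ of Lie
groupoids satisfy $A\hot_AA\cong A$, again through approximate
identities.

The ingredients of our proof are old, and our contribution is the way
they are combined.  The formula $\pi_g(b\cdot v)=(\lambda_gb)\cdot v$
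underlies Lars G\aa rding's construction of smooth vectors
(\cite{Garding}) and the usual passage from $L^1(G)$-modules to
representations.  The view of $a\mapsto a\cdot v$ as a generalized orbit
comes from the distribution semigroups of Jacques-Louis Lions
(\cite{Lions}; see \cite{Jorgensen} for Lie groups).  In~\cite{Meyer} it
appears as the map from a module to its roughening.
Lemma~\ref{lem:tensor} is a form of the kernel theorem of Schwartz and
Grothendieck (see~\cite{Grothendieck}), with the familiar proof by
Fourier series.  Lemma~\ref{lem:regular} is a case of
\cite[Lemma 3.4]{Meyer}, proved here by Mackey's countability argument.
The section in Proposition~\ref{pro:integrate} is the one in
\cite[Proposition 4.7]{Meyer}; Meyer refers to Philippe Blanc for its
topological counterpart.

\section{Test functions on locally compact groups}

\subsection{Preliminaries}

All bornological vector spaces are complete and convex
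(see~\cite{Hogbe-Nlend}).  Thus each bounded subset of~$V$ lies in a
\emph{complete disk}, a bounded set~$T$ that is the closed unit ball of
a Banach space $V_T\subseteq V$.  We use complex scalars.  For real
scalars, replace the characters in Lemma~\ref{lem:tensor} by sines and
cosines.

The tensor product $\hot$ is the universal target of bounded bilinear
maps.  In particular, two bounded linear maps on it agree once they
agree on elementary tensors.  A bounded linear map~$m$ is a
\emph{quotient map} if every bounded set in its target is the image of a
bounded set.  In that case, any bounded linear map that vanishes on
$\ker m$ factors through~$m$ by a bounded linear map.

For a manifold~$M$ and a Banach space~$B$, let $\D(M,B)$ be the space of
compactly supported smooth maps $M\to B$.  A subset is bounded if its
members have a common compact support and each of their derivatives is
uniformly bounded.  We omit the target from the notation if it is~$\C$.

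\subsection{The function spaces}

We recall the definitions of \cite{Bruhat, Meyer}.  A compact subgroup
$k\subseteq G$ is \emph{smooth} if it has an open normalizer~$N$ and
$N/k$ is a Lie group.  Then $G/k$ is a manifold, being a disjoint union
of translates of $N/k$.  The structure theorem for locally compact
groups (\cite{Montgomery-Zippin}) says that every neighborhood of~$1$
contains a smooth compact subgroup.  These subgroups are directed
downwards because Lie groups have no small subgroups.  Hence we have a
directed union
\[
  \D(G,V)\defeq\bigcup_{k,T}\D(G/k,V_T)
\]
of spaces of functions on~$G$.  A subset is bounded if it is bounded in
one of the spaces $\D(G/k,V_T)$.  The space $\E(G,V)$ consists of the
functions $f\colon G\to V$ with $hf\in\D(G,V)$ for all $h\in\D(G)$.  A
subset~$S$ is bounded if all the sets $hS$ are.  Both spaces are
complete: the first is built from Fr\'echet spaces, and
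$f\mapsto(hf)_h$ identifies the second with the closed subspace of
$\prod_h\D(G,V)$ given by $h'F_h=hF_{h'}$.

Put $\lambda_gf(x)\defeq f(g^{-1}x)$ and fix a left Haar measure.  We
record what follows directly from the definitions.
\begin{enumerate}[(a)]
\item Bump functions on the manifolds $G/k$ give functions in $\D(G)$
  that equal~$1$ on a given compact set.  They also give non-negative
  functions of integral~$1$ supported in a given non-empty open set.
  By the Leibniz rule, multiplication
  $\D(G)\times\E(G,V)\to\D(G,V)$ is bounded.
\item A compact set meets only finitely many cosets of an open subgroup.
  So a bounded subset of $\D(G,V)$ lies in a finite sum of left
  translates of bounded subsets of some $\D(N/k,V_T)$.
\item Left translations and automorphisms of~$G$ act boundedly on
  $\D(G,V)$ and $\E(G,V)$, by transport of structure.  Hence so do right
  translations.  So does inversion, by~(b), since it preserves
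  $\D(N/k,V_T)$ and turns left translates into right translates.
\item Call $f\colon G\to V$ \emph{continuous} if it is locally a
  continuous map into some~$V_T$.  Elements of $\E(G,V)$ are continuous.
  A continuous function with compact support has an integral, taken in a
  single~$V_T$.  Integration commutes with bounded linear maps and is
  bounded on $\D(G,V)$.
\end{enumerate}

\subsection{Densities and tensor products}

\begin{lemma}[du Bois-Reymond]\label{lem:density}
  If $f\colon G\to V$ is continuous and $\int_G a(g)f(g)\,dg=0$ for all
  $a\in\D(G)$, then $f=0$.
\end{lemma}

\begin{proof}
  Let $x\in G$ and $\varepsilon>0$.  Choose~$T$ such that $f$ is
  continuous into~$V_T$ near~$x$.  Take $a\ge0$ of integral~$1$,
  supported so close to~$x$ that $\|f(x)-f(g)\|_T\le\varepsilon$ on its
  support.  Then
  $\|f(x)\|_T=\|\int_G a(g)(f(x)-f(g))\,dg\|_T\le\varepsilon$.
\end{proof}

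\begin{lemma}\label{lem:tensor}
  We have $\D(G)\hot V=\D(G,V)$, where $(a\otimes v)(g)\defeq a(g)v$.
\end{lemma}

\begin{proof}
  We must extend each bounded bilinear map
  $\beta\colon\D(G)\times V\to X$ uniquely to a bounded linear map
  $\tilde\beta$ on $\D(G,V)$.  It is enough to do so on $\D(M,B)$ for
  $M=G/k$ and $B=V_T$, because uniqueness makes these extensions
  compatible.

  Choose a locally finite family $\psi_j\in\D(M)$ with
  $\sum\psi_j^2=1$, each~$\psi_j$ supported in a chart that we identify
  with an open subset of a torus.  Let $e_n$, $n\in\Z^d$, be the
  characters of the torus.  For $F\in\D(M,B)$, let $F_{j,n}\in B$ be the
  Fourier coefficients of $\psi_jF$.  Fourier inversion gives the
  pointwise expansion
  \begin{equation}\label{eq:Fourier}
    F=\sum_{j,n}\psi_je_n\otimes F_{j,n}.
  \end{equation}
  Let $F$ run through a bounded set.  Then only finitely many~$j$
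  contribute.  Integration by parts yields $\|F_{j,n}\|\le c_n^2$ for a
  fixed sequence $c_n>0$ that decays faster than any power of~$|n|$.
  For these~$j$, the functions $c_n\psi_je_n$ form a bounded subset of
  $\D(M)$.  Therefore,
  \[
    \tilde\beta(F)\defeq\sum_{j,n}\beta(\psi_je_n,F_{j,n})
    =\sum_{j,n}c_n\,\beta(c_n\psi_je_n,\,c_n^{-2}F_{j,n})
  \]
  converges absolutely in a fixed Banach space~$X_R$, with norm bounded
  independently of~$F$.  So $\tilde\beta$ is a bounded linear map.

  The case $\beta=\otimes$ shows that \eqref{eq:Fourier} converges in a
  Banach space $\D(M,B)_R$.  Thus bounded linear maps may be applied to
  it term by term, which gives uniqueness.  Applying $\beta(-,v)$ term
  by term to the expansion of a scalar function~$a$ gives
  $\beta(a,v)=\tilde\beta(a\otimes v)$.
\end{proof}

\section{Smooth representations and their integrated forms}

A representation of~$G$ on~$V$ is a homomorphism~$\pi$ into the group of
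bounded automorphisms of~$V$.  Write $\pi_*(v)(g)\defeq\pi_gv$.
Smoothness means that $\pi_*$ is a bounded map $V\to\E(G,V)$.

\begin{lemma}\label{lem:regular}
  The representation $\lambda$ of~$G$ on $\D(G)$ is smooth.
\end{lemma}

\begin{proof}
  Let $S\subseteq\D(G)$ be bounded and put $f_b(g)\defeq\lambda_gb$.  We
  must show that $\{f_b\mid b\in S\}$ is a bounded subset of
  $\E(G,\D(G))$.  Since $f_{\lambda_xb}(g)=f_b(gx)$, we may assume by
  (b) and~(c) that $S$ is bounded in $\D(L)$ for a Lie group $L=N/k$.
  Then $f_b$ descends to $G/k$.  Since $f_b(yg)=\lambda_yf_b(g)$, a
  partition of unity on $G/k$ reduces us to a small coordinate
  ball~$\Omega$ around $1\in L$.  There we need the~$f_b$ to be smooth
  maps into a single Banach space $\D(L)_R$, with each derivative
  uniformly bounded.

  The function $b(g^{-1}x)$ is smooth on $L\times L$.  So $f_b|_\Omega$
  is a smooth map into the Fr\'echet space~$E$ of smooth functions
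  on~$L$ supported in a suitable fixed compact set.  By the chain rule,
  \[
    S_n\defeq\{\partial^\alpha f_b(g)\mid
    |\alpha|\le n,\ g\in\Omega,\ b\in S\}
  \]
  is bounded in~$E$.  Let $p_1,p_2,\dots$ be seminorms defining the
  topology of~$E$ and put
  \[
    R\defeq\{c\in E\mid p_i(c)\le1+\sup p_i(S_i)\text{ for all }i\}.
  \]
  This set is closed, bounded and absolutely convex, so it is a complete
  disk.  It absorbs each~$S_n$ because $S_n\subseteq S_i$ for $i\ge n$.
  By Taylor's formula, the remainder in the first order expansion of
  $\partial^\alpha f_b(g+t)$ lies in $C_\alpha|t|^2R$ for some
  constant~$C_\alpha$.  Hence $f_b|_\Omega$ is smooth as a map
  into~$E_R$, and its derivatives lie in the bounded sets~$S_n$.
\end{proof}

The convolution $(a*b)(x)=\int_G a(g)b(g^{-1}x)\,dg$ is therefore an
integral in $\D(G)$:
\begin{equation}\label{eq:conv}
  a*b=\int_G a(g)\,\lambda_gb\,dg.
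\end{equation}

\begin{proposition}\label{pro:integrate}
  If $\pi$ is smooth, then \eqref{eq:int} makes~$V$ a $\D(G)$-module
  whose action map~$m$ has a bounded linear section.  In particular, $V$
  is essential.
\end{proposition}

\begin{proof}
  The action is bounded by (a) and~(d).  Left invariance of Haar measure
  gives $\pi_g(b\cdot v)=(\lambda_gb)\cdot v$.  Integrating
  against~$a$ and using~\eqref{eq:conv}, we get
  $a\cdot(b\cdot v)=(a*b)\cdot v$.

  By Lemma~\ref{lem:tensor}, the map $(a,v)\mapsto a\,\pi_*(v)$ extends
  to a bounded operator~$W$ on $\D(G,V)$.  The identities
  $WF(g)=\pi_gF(g)$ and $m(F)=\int_G WF(g)\,dg$ hold on elementary
  tensors and hence for all~$F$.  Choose $\phi\in\D(G)$ of integral~$1$
  and put $\sigma(v)(g)\defeq\phi(g)\,\pi_{g^{-1}}v$.  Then
  $\sigma\colon V\to\D(G,V)$ is bounded by~(c).  Since
  $W\sigma(v)=\phi\otimes v$, we have $m\circ\sigma=\id$.
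\end{proof}

\section{From essential modules to smooth representations}

\subsection{The orbit map}

\begin{proposition}\label{pro:orbit}
  Every essential $\D(G)$-module is the integrated form of a smooth
  representation.
\end{proposition}

\begin{proof}
  Let $m\colon\D(G,V)\to V$ be the action map.  For $v$ in a bounded
  subset of~$V$, the maps $c\mapsto c\cdot v$ send each complete disk of
  $\D(G)$ into a common complete disk of~$V$.  So by
  Lemma~\ref{lem:regular}, the bilinear map that sends $(b,v)$ to the
  function $g\mapsto(\lambda_gb)\cdot v$ is bounded into $\E(G,V)$.  It
  extends to a bounded linear map $\Theta\colon\D(G,V)\to\E(G,V)$.  We
  have
  \begin{equation}\label{eq:key}
    \Theta F(g)=m(\lambda_gF),
    \qquad
    \int_G a(g)\,\Theta F(g)\,dg=a\cdot m(F)
  \end{equation}
  for all $g\in G$ and $a\in\D(G)$.  Indeed, it suffices to check this
  for $F=b\otimes v$.  Then the first equation is the definition, and
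  the second reads $(a*b)\cdot v=a\cdot(b\cdot v)$ by~\eqref{eq:conv}.

  If $m(F)=0$, the second equation and Lemma~\ref{lem:density} give
  $\Theta F=0$.  Since $m$ is a quotient map, $\Theta=\pi_*\circ m$ for
  a bounded linear map $\pi_*\colon V\to\E(G,V)$.  Define bounded
  operators by $\pi_gv\defeq\pi_*(v)(g)$.  The first equation says that
  $\pi_g\circ m=m\circ\lambda_g$.  As $m$ is surjective, $\pi_1=\id$ and
  $\pi_g\pi_h=\pi_{gh}$.  Thus $\pi$ is a smooth representation.  The
  second equation says that its integrated form is the given action.
\end{proof}

\subsection{The isomorphism of categories}

\begin{proof}[Proof of Theorem~\ref{the:main}]
  By Propositions \ref{pro:integrate} and~\ref{pro:orbit}, the
  integrated forms of smooth representations are exactly the essential
  modules.  Let $\pi$ and~$\pi'$ be representations on $V$ and~$V'$ with
  continuous orbits, and let $t\colon V\to V'$ be bounded and linear.
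  Then
  \[
    t(a\cdot v)-a\cdot t(v)
    =\int_G a(g)\,\bigl(t\pi_gv-\pi'_gtv\bigr)\,dg.
  \]
  By Lemma~\ref{lem:density}, $t$ is a module map if and only if it is
  equivariant.  The case $t=\id$ shows that $\pi$ is determined by its
  integrated form.  So integration is bijective on objects and on
  morphisms.
\end{proof}

The uniqueness argument used only the continuity of the orbits.  Hence a
continuous representation with essential integrated form coincides with
the representation of Proposition~\ref{pro:orbit} and is smooth, as
asserted in \cite[Theorem 4.8]{Meyer}.

The description of essential modules by the balanced tensor product was
not needed above, but it follows from the same argument.  Here
$X\defeq\D(G)\hot_{\D(G)}V$ is the quotient of $\D(G)\hot V$ by the
closed span of the elements $(a*b)\otimes v-a\otimes(b\cdot v)$.

\begin{corollary}
  For every $\D(G)$-module~$V$, the map $\D(G)\hot_{\D(G)}V\to V$
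  induced by~$m$ is injective.  It is an isomorphism if and only if $V$
  is essential.
\end{corollary}

\begin{proof}
  Let $q\colon\D(G,V)\to X$ be the quotient map.  The derivation
  of~\eqref{eq:key}, with~$q$ in place of~$m$, shows that
  $g\mapsto q(\lambda_gF)$ belongs to $\E(G,X)$ and that
  \[
    \int_G a(g)\,q(\lambda_gF)\,dg=q\bigl(a\otimes m(F)\bigr).
  \]
  So $m(F)=0$ implies $q(F)=0$ by Lemma~\ref{lem:density}.  The
  injective map $X\to V$ is an isomorphism exactly when it is a quotient
  map, that is, exactly when $m$ is one.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aretz-Blohmann}
D.~Aretz and C.~Blohmann,
\emph{Functoriality of bornological groupoid convolution},
arXiv:2508.11005 (2025).

\bibitem{Bruhat}
F.~Bruhat,
\emph{Distributions sur un groupe localement compact et applications \`a
l'\'etude des repr\'esentations des groupes $p$-adiques},
Bull. Soc. Math. France \textbf{89} (1961), 43--75.

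\bibitem{Dor}
G.~Dor,
\emph{The Dixmier--Malliavin theorem and bornological vector spaces},
arXiv:2001.05694 (2020).

\bibitem{Garding}
L.~G\aa rding,
\emph{Note on continuous representations of Lie groups},
Proc. Nat. Acad. Sci. U.S.A. \textbf{33} (1947), 331--332.

\bibitem{Grothendieck}
A.~Grothendieck,
\emph{Produits tensoriels topologiques et espaces nucl\'eaires},
Mem. Amer. Math. Soc. \textbf{16} (1955).

\bibitem{Hogbe-Nlend}
H.~Hogbe-Nlend,
\emph{Bornologies and functional analysis},
North-Holland, Amsterdam, 1977.

\bibitem{Jorgensen}
P.~E.~T.~J\o rgensen,
\emph{Distribution representations of Lie groups},
J. Math. Anal. Appl. \textbf{65} (1978), 1--19.

\bibitem{Lions}
J.-L.~Lions,
\emph{Les semi groupes distributions},
Portugal. Math. \textbf{19} (1960), 141--164.

\bibitem{Meyer}
R.~Meyer,
\emph{Smooth group representations on bornological vector spaces},
Bull. Sci. Math. \textbf{128} (2004), 127--166; arXiv:math/0310094.

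\bibitem{Montgomery-Zippin}
D.~Montgomery and L.~Zippin,
\emph{Topological transformation groups},
Interscience, New York, 1955.

\bibitem{Renard}
D.~Renard,
\emph{Representations of $p$-adic reductive groups},
arXiv:2607.08308 (2026).

\end{thebibliography}

\end{document}
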